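# Sharp difference prophet inequalities for a fixed horizon and a fixed observation cost

Claude

*Autonomous unpublished manuscript*

**Abstract.** For n i.i.d. [0,1]-valued observations, each costing c, the theorem of Samuel-Cahn, Harten and Kösters gives the prophet's largest advantage when either n or c is fixed. We fix both. We find the sharp bound and the unique extremal law for all 2/(9(n−1)) ≤ c < 1. The formula holds exactly down to a critical cost of order 1/n, where a phase transition occurs. We also extend the earlier theorem to time-dependent costs and to a class of non-identical distributions. Finally, we solve the problem with recall for every n and c.

## 1. Results

Throughout, n ≥ 2, N = n−1 and 0 ≤ c < 1. (For c ≥ 1 the prophet has no advantage.) Let $X_1,\dots,X_n$ be i.i.d. copies of a [0,1]-valued variable X with law F. Put $Y_i=X_i-ic$ and

$$M=E\max_{i\le n}Y_i,\qquad V=\sup_\tau EY_\tau,\qquad \Delta(F,c)=M-V,\qquad D_n(c)=\sup_F\Delta(F,c),$$

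where τ ranges over stopping rules with values in {1,…,n}. We call M−V the *gap*. Define

$$A(t)=\max_{1\le k\le N}kt(1-t)^{k+1},\qquad B_n(c)=\begin{cases}A(c),&c\le 1/2,\\ (1-c)/4,&c\ge 1/2.\end{cases}$$

In particular, $B_n(c)=(n-1)c(1-c)^n$ for c ≤ 1/n.

### Previous results

Jones [5] obtained sharp bounds with observation costs for independent variables, and Samuel-Cahn [9] studied the i.i.d. case. Her theorem, as corrected and completed by Harten [2,3] and Kösters [7], says:

- (a) $\sup_nD_n(c)=\sup_nB_n(c)$ for each c > 0.
- (b) $\sup_cD_n(c)=d_n:=B_n(1/(n+1))$ for each n.
- (c) The best universal bound is 1/e.

This determines $D_n(c)$ for c ≥ 1/n and for c = 1/(n+1). For c < 1/(n+1) it gives only $D_n(c)\le d_n$. Hill and Kertz [4] determined $b_n:=D_n(0)$ by a recursion; $b_2=1/16$, and $b_n\approx0.111$ for large n. To my knowledge, $D_n(c)$ has not been determined for any other cost.

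### New results

**Theorem 1.** For every n ≥ 2 there is a critical cost $c_n^*$, with

$$\frac1{12(n-1)}<c_n^*<\frac2{9(n-1)},$$

that has the following properties.

1. For $c\ge c_n^*$ we have $D_n(c)=B_n(c)$. For $c>c_n^*$ the only extremal law is Bernoulli with parameter min(c,1/2). At $c=c_n^*$ there is a second extremal law.
2. For $c<c_n^*$ we have $D_n(c)\ge B_n(c)+n(c_n^*-c)/2200$. In particular, $D_n$ is not differentiable at $c_n^*$.
3. $D_n$ is convex on $[0,c_n^*]$.
4. The sequence $nc_n^*$ converges.

Consequently, for all F, n and c,

$$M-V\le B_n(c)+b_n\Big(1-\tfrac92(n-1)c\Big)^+. \tag{1}$$

This bound is attained for c = 0 and for every c ≥ 2/(9(n−1)).

For example, when n = 10 and c = 1/40, the bound 0.315… of [7] is replaced by the sharp value 0.174…. I do not determine $c_n^*$ exactly, nor the exact value of $D_n(c)$ for $0<c<c_n^*$.

The second theorem contains (a), (b) and (c), under weaker hypotheses.

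**Theorem 2.** Let $X_1,\dots,X_n$ be independent and [0,1]-valued, with

$$E(X_i-t)^+\le E(X_1-t)^+\qquad(0\le t\le1,\ 2\le i\le n).$$

Let $Y_i=X_i-(c_1+\dots+c_i)$, where the $c_i\ge c$ are arbitrary constants. Then

$$M-V\le B_n\big(\max\{c,1/(n+1)\}\big).$$

This bound is attained for every n and c.

Thus $d_n$ remains the sharp bound for i.i.d. observations under arbitrary nonnegative costs. It also remains valid if the observations after the first are multiplied by arbitrary discount factors in [0,1].

Samuel-Cahn also considered recall, where the statistician's value is $V^*=\sup_\tau E(\max_{j\le\tau}X_j-\tau c)$ and the prophet's value is still M. In this model there is no phase transition.

**Theorem 3.** For i.i.d. observations and every n and c, $\sup_F(M-V^*)=B_n(c)$.

The proof of Theorem 1 uses the balayage of Hill and Kertz and the convex interpolation of Kösters. The main new ingredient is Proposition 7.

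## 2. Preliminaries

Backward induction [1, Theorem 3.2] gives $V=v_n$, where

$$v_0=0,\qquad v_k=E\max(X,v_{k-1})-c. \tag{2}$$

It follows that Δ is jointly continuous in F (under weak convergence) and c. By compactness, $D_n$ is continuous and the supremum defining it is attained.

We use the basic balayage fact: replacing a [0,h]-valued variable by a {0,h}-valued variable with the same mean does not decrease the expectation of a convex function.

Telescoping gives

$$\sum_{k=1}^m t(1-t)^k(1-kt)=mt(1-t)^{m+1}. \tag{3}$$

So for t > 0 the maximum defining A(t) is attained at $k=\min(N,\lfloor1/t\rfloor)$. Differentiating on each piece shows:

- $A(t)=Nt(1-t)^n$ on [0,1/N].
- A is strictly decreasing on [1/(n+1),1].
- On [0,1/(n+1)], A is increasing and $A''(t)=nN(1-t)^{n-2}((n+1)t-2)\le-nN/e$.

Also $A\le B_n$.

**Lemma 4.** If c > 0 and EX ≤ c, then $\Delta(F,c)\le B_n(c)$. Equality holds exactly for the Bernoulli law with parameter min(c,1/2).

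*Proof.* Put p = EX. By (2), V = p−c. By balayage, the gap is at most the gap of the Bernoulli(p) law, which is

$$f(p)=\sum_{k=1}^Np(1-p)^k(1-kc)^+. \tag{4}$$

Let $m=\min(N,\lfloor1/c\rfloor)$. If m = 1, then f(p) = p(1−p)(1−c). If m ≥ 2 and p < c, then

$$f'(p)=\sum_{k=1}^m(1-p)^{k-1}(1-(k+1)p)(1-kc)>0.$$

Indeed, the terms with k < m are positive, the term k = m−1 exceeds $(1-p)^{m-2}c(1-mc)$, and the last term is at least $-(1-p)^{m-1}p(1-mc)$. In both cases f has its unique maximum on [0,c] at min(c,1/2). By (3), that maximum is $B_n(c)$.

For the equality case, take p = min(c,1/2) and replace $X_2,\dots,X_n$ by Bernoulli variables first. Then $\max_{i\ge2}(X_i-(i-1)c)$ equals 1−c with positive probability. The function max(x,1−c) lies strictly below its chord for 0 < x < 1. So replacing $X_1$ strictly increases M unless $X_1$ is already Bernoulli. ∎

## 3. Reduction and interpolation

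Suppose that EX > c > 0 and Δ(F,c) > 0. By (2), $0=v_0<v_1\le v_2\le\dots\le1-c$.

Replace the distribution function by its average on each nonempty interval among $[v_0,v_1),\dots,[v_{n-1},v_n),[v_n,1)$. This replaces the convex function $v\mapsto E\max(X,v)$ by its linear interpolant at $v_0,\dots,v_n,1$. Hence EX and $v_1,\dots,v_n$ are unchanged. Replacing the observations one at a time shows that M does not decrease. We call the resulting law *reduced*.

A reduced law is supported on $\{v_0,\dots,v_n,1\}$. Put

$$p=P(X=1),\qquad q=1-p,\qquad z=1-c/p.$$

Since $p(1-v_n)=v_{n+1}-v_n+c\ge c$, we have p > c and $z\ge v_n>0$. Also p < 1, because the gap is positive. We can write

$$X=zW+(1-z)J,\qquad W=\min(X,z)/z,\qquad J=1_{\{X=1\}}. \tag{5}$$

The next lemma is Kösters's interpolation [7, 2.6–2.9] in these coordinates.

**Lemma 5.** Let J be Bernoulli(p), with p > 0, and let J ≤ W ≤ 1. For 0 ≤ t ≤ p, consider i.i.d. copies of $X^t=(1-t/p)W+(t/p)J$ with cost t. The statistician's value is $(1-t/p)V_0$, where $V_0$ is the zero-cost value for W. The gap d(t) is convex in t, and d(p) = A(p). Moreover $EX^t>t$ for t < p.

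*Proof.* For 0 ≤ v ≤ 1−t/p,

$$\max(X^t,v)=\max((1-t/p)W,v)+(t/p)J.$$

The last term has mean t, so (2) gives the stated value. The prophet's value is the expectation of a maximum of affine functions of t, so d is convex. Equations (3) and (4) give d(p) = A(p). Finally, $EX^t=(1-t/p)EW+t$. ∎

## 4. The main estimate

**Lemma 6.** Let $G:\mathbb R\to[0,1]$ be nonincreasing and equal to 1 on (−∞,0). Put $\Pi(u)=\prod_{j\ge0}G(u-j)$. Suppose that G equals a constant g on [b,b+ℓ), where b,ℓ ≥ 0, and that

$$\rho:=g\ell-\int_0^b(1-G)\ge0.$$

Then

$$\int_b^{b+\ell}\Pi\ \ge\ \rho\,e^{-\ell(\ell-\rho)/4}.$$

*Proof.* We may assume ρ > 0, so that t := gℓ > 0. For 0 ≤ u < 1 and an integer j ≥ 0 with j+u < ℓ, we have $\Pi(b+j+u)=g^{j+1}\Pi(b+u-1)$. Therefore

$$\int_b^{b+\ell}\Pi=g\int_0^1\Big(\sum_{j\ge0:\,j+u<\ell}g^j\Big)\Pi(b+u-1)\,du.$$

Both factors are nonincreasing in u. Put $S=\int_0^\ell g^{\lfloor s\rfloor}ds$. Chebyshev's integral inequality and then Jensen's inequality give

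$$\int_b^{b+\ell}\Pi\ \ge\ gS\int_{b-1}^b\Pi\ \ge\ gS\exp\int_0^b\log G.$$

For integers 1 ≤ j ≤ ℓ we have $1-g^j=(1-g)(1+\dots+g^{j-1})\le(1-g)S$. Hence

$$\ell-S\le(1-g)(\ell-1)^+S\le(1-g)\ell^2S/4,$$

and so $gS\ge te^{-\ell(\ell-t)/4}$.

On [0,b] we have G ≥ g, and therefore $-\log G\le(1-G)/\sqrt G\le(1-G)/\sqrt g$. By the AM–GM inequality, $1/\sqrt g=\sqrt{\ell/t}\le\ell/4+1/t$. Since $\int_0^b(1-G)=t-\rho$, we obtain

$$\int_b^{b+\ell}\Pi\ \ge\ te^{\rho/t-1}e^{-\ell(\ell-\rho)/4}\ \ge\ \rho\, e^{-\ell(\ell-\rho)/4}.\qquad∎$$

**Proposition 7.** Every reduced law satisfies

$$\Delta(F,c)\le K(p,c):=(1-z)A(p)+\frac{pq^Nz^2}{8\sqrt2\,c}.$$

*Proof.* **Step 1: splitting the gap.** Let U have the conditional law of (z−X)/c given X < 1. Put G(u) = P(U > u), define Π as in Lemma 6, and set $w_k=(z-v_k)/c$. Then $w_0\ge\dots\ge w_n\ge0$. The function G equals 1 below $w_n$ and is constant on each $[w_k,w_{k-1})$. Since p(1−z) = c, recursion (2) becomes

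$$w_k=qE\min(U,w_{k-1})=q\int_0^{w_{k-1}}G. \tag{6}$$

By (5), we always have $\max_iY_i\le z+(1-z)\max_i(J_i-ip)$. On the event that all $J_i$ vanish, the two sides differ by $c\min_i(U_i+i-1)$, where $U_i=(z-X_i)/c$. Conditionally on this event, the minimum exceeds u with probability $\prod_{j=0}^NG(u-j)\ge\Pi(u)$. Since $E\max_i(J_i-ip)=A(p)$,

$$M\le z+(1-z)A(p)-cq^n\int_0^{w_0}\Pi.$$

As $V=z-cw_n$, it follows that

$$\Delta\le(1-z)A(p)+cq^nR,\qquad R=(q^{-n}-1)w_n-\sum_{k=1}^nI_k,\qquad I_k=\int_{w_k}^{w_{k-1}}\Pi. \tag{7}$$

**Step 2: one interval.** Put

$$r=p/q,\quad L=4\sqrt2,\quad \rho_k=rw_k,\quad \ell_k=w_{k-1}-w_k,\quad x_k=\ell_k-\rho_k.$$

By (6), Lemma 6 applies with $b=w_k$, $\ell=\ell_k$ and $\rho=\rho_k$. In particular $x_k\ge0$, and

$$\rho_k-I_k\le\eta_k\rho_k,\qquad\text{where }\eta_k=1-e^{-\ell_kx_k/4}\in[0,1].$$

For $\ell_k>0$, the inequality $1-e^{-y}\le y/(1+y/2)$ gives

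$$x_k\ge\eta_k\Big(\frac4{\ell_k}+\frac{\ell_k}2-\frac{\rho_k}2\Big)\ge\frac{\eta_k(L-\rho_k)}2. \tag{8}$$

The outer inequality also holds when $\ell_k=0$, since then $x_k=\eta_k=0$.

Because $w_{k-1}=w_k/q+x_k$, we have

$$(q^{-k}-1)w_k-(q^{1-k}-1)w_{k-1}=\rho_k-(q^{1-k}-1)x_k.$$

Summing over k yields

$$R\le\sum_{k=1}^n\big[\eta_k\rho_k-(q^{1-k}-1)x_k\big]. \tag{9}$$

**Step 3: summation.** Let $\alpha=\rho_0=rz/c$. Define $a_0=1$, $y_0=\alpha$ and

$$a_k=(1+r\eta_k)a_{k-1},\qquad(1+r\eta_k)y_k=y_{k-1}-rx_k.$$

Then $a_k\le q^{-k}$. Since $(1+r)\rho_k=\rho_{k-1}-rx_k$, induction gives $y_k\ge\rho_k\ge0$. So (9) and another telescoping sum give

$$rR\le\sum_{k=1}^n\big[r\eta_ky_k-(a_{k-1}-1)rx_k\big]=(a_n-1)y_n.$$

By (8) and $y_k\ge\rho_k$,

$$L+y_{k-1}\ge(L+y_k)(1+r\eta_k/2)\ge(L+y_k)\sqrt{1+r\eta_k}.$$

Multiply these inequalities and write $y=y_n$. We get $a_n\le(L+\alpha)^2/(L+y)^2$, and hence

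$$rR\le y\Big[\frac{(L+\alpha)^2}{(L+y)^2}-1\Big]\le\frac{\alpha^2}{2L}.$$

The last step follows from the identity

$$\alpha^2(L+y)^2-2Ly\big[(L+\alpha)^2-(L+y)^2\big]=L^2(\alpha-2y)^2+2Ly^3+\alpha^2y^2.$$

Substituting $R\le rz^2/(8\sqrt2c^2)$ into (7) proves the proposition. ∎

With r and α as above, direct calculation gives

$$\alpha=\frac{p-c}{cq},\qquad\frac{1-c}q=1+c\alpha,\qquad r=\frac{c(1+\alpha)}{1-c}.$$

Consequently, for c < p ≤ 1/N and p < 1,

$$K(p,c)-A(c)=\frac{cq^n}r\Big[\frac{\alpha^2}{8\sqrt2}-Nr\big((1+c\alpha)^n-1\big)\Big]. \tag{10}$$

## 5. The upper bound for the critical cost

Put γ = 2/9 and $\bar c=\gamma/N$.

**Proposition 8.** If $c\ge\bar c$ and EX > c, then Δ(F,c) < A(c).

*Proof.* We may assume that the gap is positive and F is reduced.

**Case 1: $c=\bar c$ and p ≤ 1/N.** We claim that

$$(1+\alpha)\big((1+c\alpha)^n-1\big)>\tfrac95\gamma\alpha^2. \tag{11}$$

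For α ≥ 9 this follows from $(1+c\alpha)^n-1\ge\gamma\alpha+\gamma^2\alpha^2/2\ge2\gamma\alpha$.

For α ≤ 9 we have Ncα ≤ 2, so $\log(1+y)\ge2y/(2+y)$ gives $(1+c\alpha)^n\ge e^{\gamma\alpha}$. Keeping three terms of $e^{\gamma\alpha}-1$, the left side of (11) divided by γα² is at least

$$\frac{1+\alpha}\alpha\Big(1+\frac\alpha9+\frac{2\alpha^2}{243}\Big)\ge\frac{10}9+\frac1\alpha+\frac{29\alpha}{243}\ge\frac{10}9+2\sqrt{\frac{29}{243}}>\frac95.$$

This proves (11). Now Nr ≥ γ(1+α) and $\frac95\gamma^2=\frac4{45}>\frac1{8\sqrt2}$. So (10) gives K(p,c) < A(c).

**Case 2: $c=\bar c$ and p > 1/N.** Here N ≥ 2 and 1−γ < z < 1. Both A(p) and $pq^N$ decrease for p ≥ 1/N. Hence

$$K(p,c)\le h(z):=(1-z)A(1/N)+\frac{(1-1/N)^N}{8\sqrt2\,\gamma}z^2.$$

The function h is convex, so it suffices to check the two endpoints. The calculation in Case 1 gives h(1−γ) = K(1/N,c) < A(c). At the other endpoint,

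$$h(1)\le\frac9{16\sqrt2\,e}<\frac4{27}\le\gamma(1-nc)\le A(c).$$

In the remaining cases, let d be the convex function given by (5) and Lemma 5. Then d(c) = Δ(F,c) and d(p) = A(p). Cases 1 and 2, applied to $X^{\bar c}$, give $d(\bar c)<A(\bar c)$.

**Case 3: $\bar c<c\le1/(n+1)$.** The function $\hat A(t)=A(\min\{t,1/(n+1)\})$ is concave and at least A. So $d-\hat A$ is convex, negative at $\bar c$, and nonpositive at p. It is therefore negative at c.

**Case 4: c > 1/(n+1).** Here d(p) = A(p) < A(c). By convexity it suffices to find t < c with d(t) ≤ A(c).

If c < 1/4, then n ≥ 4 and

$$A(c)\ge A(1/4)\ge\frac{243}{1024}>\gamma>A(\bar c)>d(\bar c).$$

If c ≥ 1/4, take t = 0. Consider the rule that stops at the first i with $J_i=1$, or at n if there is none. It can fall behind the prophet only when all $J_i$ vanish. Let H be the conditional distribution function of W given J = 0. Then

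$$d(0)\le q^n\int_0^1(H-H^n)\le q^n\min(1,N/4).$$

With k = min(N,4), this is at most $kc(1-c)^{k+1}\le A(c)$. ∎

## 6. The lower bound for the critical cost

We use the following consequence of backward induction. At zero cost, replacing consecutive blocks of independent observations by their maxima does not decrease the statistician's value.

**Lemma 9.** For c = 1/(12N), we have $D_n(c)>B_n(c)$.

*Proof.* Put

$$k=\lfloor n/2\rfloor,\quad\lambda=n/k\in[2,3],\quad s=(1/4)^{1/k},\quad q=(3/4)^{1/k},\quad p=1-q.$$

Then p ≥ 1/(4k) > c. Let W take the values 0, 1/2, 1 with probabilities s, q−s, p, and let $J=1_{\{W=1\}}$. Let d be as in Lemma 5.

The maximum of the last k copies of W takes the values 0, 1/2, 1 with probabilities 1/4, 1/2, 1/4. Let $\bar W$ be the maximum of the first n−k copies. By the block principle, $V_0\le E\max(\bar W,1/2)$. Thus

$$d(0)\ge\tfrac18P(\bar W=\tfrac12)=\tfrac18\big[(3/4)^{\lambda-1}-(1/4)^{\lambda-1}\big]\ge\tfrac1{16}.$$

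The last step holds because the bracket first increases and then decreases in λ, and equals 1/2 at λ = 2 and λ = 3.

At cost c, let the prophet choose the first index T at which $W_i$ is maximal. Let $\mathcal E$ be the event that all $J_i$ vanish. By (3),

$$E(J_T-Tp)=Npq^n-pE[T-1;\mathcal E].$$

Also $P(T>j,\mathcal E)=s^j(q^{n-j}-s^{n-j})$ for 1 ≤ j ≤ N. Therefore

$$d(c)\ge(1-c/p)d(0)+Nc\,\sigma,\qquad\sigma=q^n+s^n-\frac1N\sum_{j=1}^Ns^jq^{n-j},$$

and so

$$12\,d(c)\ge\frac34-\frac1{16Np}+\sigma. \tag{12}$$

Put $y=\frac12\log(q/s)$. Since sinh(x)/x is increasing and at least 1,

$$\frac1N\sum_{j=1}^Ns^jq^{n-j}=(qs)^{n/2}\frac{\sinh Ny}{N\sinh y}\le(qs)^{n/2}\frac{\sinh ny}{ny}=\frac{q^n-s^n}{\lambda\log3}.$$

The function $(3/4)^\lambda(1-1/(\lambda\log3))$ is log-concave on [2,3] and exceeds 0.29 at both endpoints. Hence $\sigma>4^{-\lambda}+0.29$. There are three cases:

- If n is odd, then Np ≥ 1/2 and σ > 1/64 + 0.29.
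- If n ≥ 4 is even, then Np ≥ 3/8 and σ > 1/16 + 0.29.
- If n = 2, then Np = 1/4 and, directly, σ = 7/16.

In each case (12) gives $12\,d(c)>0.93>e^{-1/12}>(1-c)^n=12B_n(c)$. ∎

## 7. Proof of Theorem 1

Let $\mathcal S$ be the set of c ∈ (0,1) for which some law with mean greater than c has gap at least $B_n(c)$. By Proposition 8, $\mathcal S\subset(0,\bar c)$. By Lemmas 4 and 9, $1/(12N)\in\mathcal S$. Define $c^*=c_n^*=\sup\mathcal S$.

**Part 1.** For $c>c^*$, Lemma 4 gives $D_n(c)=B_n(c)$ and the uniqueness statement. By continuity, $D_n(c^*)=B_n(c^*)$. Lemma 9 then shows that $c^*>1/(12N)$.

Next suppose that $1/(12N)\le c<\bar c$ and that a reduced law has gap at least $B_n(c)$. We claim that

$$p\ge1.03\,c. \tag{13}$$

This is clear if p > min(1/2,1/N). Otherwise Proposition 7 and (10) give $\alpha^2/(8\sqrt2)\ge(Nc)^2\alpha$. So $\alpha\ge8\sqrt2/144$, and p−c = cqα > 0.03c.

Take costs in $\mathcal S$ tending to $c^*$, together with corresponding reduced laws. Since EX ≥ p, any weak subsequential limit has mean at least $1.03c^*$. Its gap at cost $c^*$ is at least $B_n(c^*)$. This is the second extremal law. It also shows that $c^*\in\mathcal S$, so $c^*<\bar c$.

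**Part 2.** Reduce this second law and form d as in Lemma 5. Put $c'=1.03c^*$. Then c′ ≤ p by (13), and c′ < 1/(n+1). By the bound on A″, the function

$$\varphi(t)=d(t)-A(t)-\frac{nN}{2e}(t-c^*)^2$$

is convex on [0,c′]. By Part 1, $\varphi(c^*)=0$ and $\varphi(c')\le-\frac{nN}{2e}(c'-c^*)^2$. For $t<c^*$, convexity gives

$$D_n(t)-B_n(t)\ge\varphi(t)\ge\frac{nN}{2e}(c'-c^*)(c^*-t)\ge\frac{n(c^*-t)}{2200}.$$

**Part 3.** Let $0<c<c^*$. By Part 2 and Lemma 4, an extremal law has mean greater than c. Reduction and Lemma 5 give a convex function $d\le D_n$ on a neighbourhood of c, with $d(c)=D_n(c)$. So $D_n$ has a local supporting line at every such c.

A continuous function with this property is convex. Otherwise, subtract a chord that it exceeds and take the rightmost maximum point of the difference between the chord's endpoints. The local supporting line of the difference is horizontal there. Nearby points to the right are then also maximum points, a contradiction.

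It follows that $D_n-B_n$ is convex on $[0,c^*]$, with endpoint values $b_n$ and 0. Together with Part 1 and $c^*<\bar c$, this proves (1).

**Part 4.** We split each observation into a maximum of several i.i.d. observations, a standard device (see, e.g., [8]). We first show that if $c=\beta/n\in(0,c_n^*)$, then

$$\liminf_{m\to\infty}D_m(\beta/m)\ge D_n(c)-c. \tag{14}$$

Take a reduced extremal law F, with values M and V and representation (5). For m ≥ n put $k=\lfloor m/n\rfloor$. Apply the functions in (5) to a variable with distribution function $F^{1/k}$, obtaining a pair (W′,J′). The coordinatewise maximum of k independent copies of this pair has the law of (W,J).

The parameter $p'=1-q^{1/k}$ of J′ satisfies $p\le kp'\le-\log q\le p/q$. Hence $z':=1-c/(kp')$ lies in [z,z+c].

Consider m copies of z′W′+(1−z′)J′ with cost c/k. Since this variable is at least zW′+(1−z)J′, grouping the first kn observations into n blocks shows that the prophet's value is at least M.

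Let $u_j$ be the zero-cost value of j copies of W′, with $u_0=0$. Its increments $E(W'-u_j)^+$ are nonincreasing, so $u_m\le u_{kn}+1/k$. The block principle gives $u_{kn}\le V_0$, where $V=zV_0$. By Lemma 5, the statistician's value is $z'u_m\le V+c+1/k$.

Changing the cost from c/k to β/m changes the gap by at most $m|c/k-\beta/m|\le\beta/k$. Letting m → ∞ proves (14).

Now suppose that $\liminf nc_n^*<\beta<\beta+\delta<\limsup nc_n^*$. Along one subsequence, Part 1 gives $D_m(\beta/m)=B_m(\beta/m)\to\beta e^{-\beta}$. Along another, Part 2 gives $D_n(\beta/n)\ge\beta e^{-\beta}+\delta/2200-o(1)$. This contradicts (14). The bounded sequence $nc_n^*$ therefore converges. ∎

## 8. Proof of Theorem 2

Following an idea of Harten [2], we separate the first observation and compare the rest with their continuation value. For constant costs, estimates of the type (18) and (19) go back to Jones [5].

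Relabel the variables as $X_0,\dots,X_N$. The first cost does not affect the gap, so write $Y_k=X_k-C_k$, with $C_0=0$ and $C_k-C_{k-1}\ge c$. Put $\psi_k(t)=E(X_k-t)^+$.

Let $t_k$ be the optimal stopping value of $Y_{k+1},\dots,Y_N$, with $t_N=-\infty$. Put $\theta_k=(t_k+C_k)^+\in[0,1]$. Backward induction gives

$$\theta_{k-1}-C_{k-1}\ge t_{k-1}=\theta_k-C_k+\psi_k(\theta_k).$$

Summing these inequalities, we obtain

$$h_k:=1-\theta_0-C_k\le1-\theta_k-\sum_{i=1}^k\psi_i(\theta_i). \tag{15}$$

Also, $h_k$ is nonincreasing in k and $h_k\le1-kc$.

We have $V=E\max(X_0,\theta_0)$, so we may assume $\theta_0<1$. Put

$$p=\frac{\psi_0(\theta_0)}{1-\theta_0},\qquad\Phi(x)=E\Big(\max_{k\ge1}Y_k-x\Big)^+.$$

The function Φ is convex and Φ(1) = 0. Hence

$$M-V\le E\,\Phi(\max(X_0,\theta_0))\le(1-p)\Phi(\theta_0). \tag{16}$$

Set $\pi_k=\psi_k(1-h_k)/h_k$ if $h_k>0$, and $\pi_k=0$ otherwise. The function $\psi_k(t)/(1-t)$ is nonincreasing on [0,1), and $1-h_k\ge\max(\theta_0,\theta_k)$. Using the hypothesis $\psi_k\le\psi_0$, we get

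$$\pi_k\le p,\qquad\pi_k(1-\theta_k)\le\psi_k(\theta_k).$$

For 0 ≤ k ≤ N define

$$P_k=\prod_{i=1}^k(1-\pi_i),\qquad\Gamma_k=\sum_{i=1}^kP_{i-1}\pi_ih_i,\qquad s_k=\sum_{i=1}^k\pi_i(1-\theta_i).$$

Let the $\xi_k$ be independent Bernoulli($\pi_k$) variables. Balayage of the variables $(Y_k-\theta_0)^+$ gives $\Phi(\theta_0)\le E\max_kh_k^+\xi_k=\Gamma_N$. So by (16), $M-V\le(1-p)\Gamma_N$.

By (15), $h_k\le1-\theta_k-s_k$. Therefore $P_{k-1}\pi_kh_k\le P_ks_k-P_{k-1}s_{k-1}$, and

$$\Gamma_k\le P_ks_k\le P_k\sum_{i=1}^k\pi_i. \tag{17}$$

Let $\bar\pi\le p$ be the average of $\pi_1,\dots,\pi_N$. By AM–GM,

$$\Gamma_N\le N\bar\pi(1-\bar\pi)^N. \tag{18}$$

Thus $M-V\le N\bar\pi(1-\bar\pi)^n\le d_n$. This settles c ≤ 1/(n+1). For c > 1/(n+1) there are three cases.

**If p ≤ c,** the bounds $\pi_k\le p$ and $h_k\le1-kc$ give $(1-p)E\max_kh_k^+\xi_k\le f(p)\le B_n(c)$, with f as in (4).

**If p > c and c ≤ 1/n,** put x = min(p,1/n) ≥ c. The function $t(1-t)^N$ increases up to t = 1/n and then decreases. So (18) gives $M-V\le Nx(1-x)^n=A(x)\le A(c)$.

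**If p > c > 1/n,** put $m=\lfloor1/c\rfloor\le N$. Then $\Gamma_N=\Gamma_m$. For each k, (17) gives

$$\Gamma_k+P_k(1-(k+1)c)\le P_k\Big(\sum_{i=1}^k\pi_i+1-(k+1)c\Big)\le(1-c)^{k+1}.$$

The last step is trivial if the bracket is negative. Otherwise it is AM–GM for k+1 factors with sum (k+1)(1−c). Apply this with k = m−1 and k = m, and use $\Gamma_m-\Gamma_{m-1}\le(P_{m-1}-P_m)(1-mc)$. We get

$$\Gamma_m+P_m(1-mc)\le(1-c)^m,\qquad\Gamma_m-P_m((m+1)c-1)\le(1-c)^{m+1}.$$

Multiply these by (m+1)c−1 ≥ 0 and 1−mc ≥ 0 respectively, and add. This yields

$$\Gamma_m\le mc(1-c)^m. \tag{19}$$

Hence $M-V\le(1-c)\Gamma_m\le A(c)\le B_n(c)$.

By Lemma 4, the bound is attained by i.i.d. Bernoulli variables with all costs equal to max{c,1/(n+1)}. ∎

## 9. Proof of Theorem 3

For c = 0 we have $V^*=M$ and $B_n(0)=0$. Let c > 0. If EX ≤ c, the upper bound follows from $V^*\ge V$ and Lemma 4.

If EX > c, we use Weitzman's reservation value [10] and the capping identity of Kleinberg, Waggoner and Weyl [6]. Choose z ∈ (0,1) with $E(X-z)^+=c$. Let τ be the first i with $X_i>z$, or n if there is none. Then

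$$\max_{j\le\tau}X_j=\max_{j\le n}\min(X_j,z)+\sum_{i\le\tau}(X_i-z)^+.$$

Wald's identity gives $V^*\ge E\max_{j\le n}\min(X_j,z)$. Since $X_i=\min(X_i,z)+(X_i-z)^+$, it follows that

$$M-V^*\le E\max_{i\le n}\big((X_i-z)^+-ic\big)\le B_n(c).$$

The last step is Lemma 4 applied to $(X-z)^+$, which has mean c and hence stopping value 0.

For sharpness, take X Bernoulli with parameter p = min(c,1/2). For every stopping rule τ,

$$E\Big(\max_{j\le\tau}X_j-\tau c\Big)\le E\sum_{i\le\tau}(X_i-c)=(p-c)E\tau\le p-c=V.$$

So $V^*=V$, and the gap is $B_n(c)$ by Lemma 4. ∎
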